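\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem*{question*}{Question}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Counting types up to conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $T$ is dependent and unstable and $|T|\le\tau<\aleph_\alpha$,
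then over a saturated model of size $\aleph_\alpha=\aleph_\alpha^{<\aleph_\alpha}$
there are exactly $|\alpha+1|^{\tau}$ types in $\tau$ variables up to conjugation.
This removes the restriction to cardinals above $\beth_\omega$ from Shelah's
recounting theorem. We also show that at a strongly inaccessible cardinal this
count does not characterize dependence.
\end{abstract}

\maketitle

\section{Introduction}

This note is about Shelah's recounting problem: how many types are there over a
saturated model, once we identify types that differ by an automorphism? We treat
two cases that his work leaves open.

Theories are complete and have infinite models.

\begin{defn}
Let $\lambda=\lambda^{<\lambda}>|T|$, and let $M$ be the saturated model of $T$ of
size $\lambda$.
\begin{itemize}
\item Two complete types over $M$ are \emph{conjugate} if an automorphism of $M$
maps one to the other.
\item For a cardinal $0<\tau<\lambda$, $f_{T,\tau}(\lambda)$ is the number of
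conjugacy classes of complete types over $M$ in $\tau$ variables.
\end{itemize}
\end{defn}

\begin{rem}
The number $f_{T,\tau}(\lambda)$ is non-decreasing in $\tau$ and at most
$2^\lambda$. A saturated dense linear order has $2^\lambda$ cuts, but each is
determined up to conjugation by the cofinalities of its two sides.
\end{rem}

Shelah \cite{Sh950} proposed this function as the analogue of the stability
spectrum for dependent (NIP) theories. Write $\lambda=\aleph_\alpha$. He observed
\cite[\S1A]{Sh950} that $f_{T,1}(\lambda)\le2^{|T|}$ if $T$ is stable, that
$f_{T,1}(\lambda)\ge|\alpha+1|$ if $T$ is dependent and unstable, and that
$f_{T,1}(\lambda)=2^\lambda$ if $T$ is independent and $\lambda$ is not strongly
inaccessible. His recounting theorem \cite[\S5B]{Sh950}, which continues
\cite{Sh900}, says that $f_{T,1}(\lambda)\le|\alpha|^{|T|}$ when $T$ is dependent
and $\lambda$ is large enough. That proof works above $|T|+\beth_\omega$, and it
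does not analyze the part of a type that is based on sets of size less than
$|T|^++\beth_\omega$. Two questions remain, the second of which is recorded as
unresolved in \cite[\S1A]{Sh950}.

\begin{question*}
Does the recounting theorem hold at every $\lambda=\lambda^{<\lambda}>|T|$?
If $T$ is independent and $\lambda$ is strongly inaccessible, must
$f_{T,1}(\lambda)$ be $2^\lambda$?
\end{question*}

The first answer is yes and the second is no.

\begin{mainthm}\label{A}
Let $T$ be dependent, $\lambda=\aleph_\alpha=\lambda^{<\lambda}$ and
$|T|\le\tau<\lambda$. Then
\[
f_{T,\tau}(\lambda)\le|\alpha+1|^{\tau},
\]
with equality if $T$ is unstable.
\end{mainthm}

For instance, a countable dependent theory has at most $2^{\aleph_0}$ conjugacy
classes of $1$-types whenever $|\alpha|\le2^{\aleph_0}$.

\begin{mainthm}\label{B}
There is a countable independent theory $T$ such that
$f_{T,\tau}(\lambda)=\lambda$ for every strongly inaccessible $\lambda$ and every
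$0<\tau<\lambda$.
\end{mainthm}

Away from inaccessible cardinals, we get the whole spectrum for $\tau\ge|T|$:

\begin{cor}\label{spectrum}
Let $\lambda=\aleph_\alpha=\lambda^{<\lambda}$ and $|T|\le\tau<\lambda$. If
$\lambda$ is not strongly inaccessible, then
\[
f_{T,\tau}(\lambda)=
\begin{cases}
2^\tau&\text{if $T$ is stable,}\\
|\alpha+1|^\tau&\text{if $T$ is dependent and unstable,}\\
2^\lambda&\text{if $T$ is independent,}
\end{cases}
\]
and $T$ is dependent iff $f_{T,1}(\lambda)\le\lambda$. This last equivalence fails
at every strongly inaccessible $\lambda$.
\end{cor}

\begin{proof}
We recall the two easy cases. If $T$ is stable, a type in $\tau$ variables is
definable over a $\tau$-tuple from $M$. Its class is determined by the type of this
tuple and the defining scheme, so there are at most $2^\tau$ classes. Choosing which
variables are realized in $M$ gives $2^\tau$ classes.

If $T$ is independent, write $\lambda=2^\mu$ with $\mu<\lambda$. There is
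$B\subseteq M$ of size $\mu$ each of whose subsets is the trace of an $M$-definable
set. The ultrafilters on $B$ give $2^\lambda$ distinct $1$-types. The image of such
a type under an automorphism depends only on the restriction of the automorphism to
$B$, so its class has at most $\lambda^\mu=\lambda$ members. Thus
$f_{T,1}(\lambda)=2^\lambda$.

The rest follows from the Main Theorems, as
$|\alpha+1|^\tau\le\lambda^\tau=\lambda$.
\end{proof}

Two steps of our proof resemble the method by which Kaplan and Simon \cite{KS} witness the
dp-rank of a type by realizations of that type. They take the witnessing sequences
to be successive Morley sequences of coheirs. Then they use the bound on alternation
to trade an outside parameter for a Morley sequence of an invariant type. We use
similar sequences to approximate externally definable sets from within. An alternation
argument replaces a type that is finitely satisfiable in a possibly large set by a countable
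Morley sequence, and this is why we need to record only the \emph{size} of that set.

The plan of decomposing a type and then counting by a back-and-forth argument is
Shelah's. The new ingredients are Theorem~\ref{tests}, which needs no cardinal
arithmetic, and its use at several cardinals in turn in
Proposition~\ref{conjugate}.

For finite $\tau$, Main Theorem~\ref{A} gives the upper bound $|\alpha+1|^{|T|}$.
This cannot be improved in general (Remark~\ref{sharp}), but we do not compute the
value for each theory.

\begin{question}
If $T$ has finite dp-rank, is $f_{T,1}(\aleph_\alpha)\le|\alpha|+2^{|T|}$?
\end{question}

\begin{question}
Which independent theories satisfy $f_{T,1}(\lambda)=\lambda$ at strongly
inaccessible $\lambda$?
\end{question}

Main Theorem~\ref{A} is proved in Section~\ref{secA} and Main Theorem~\ref{B} in
Section~\ref{secB}. We work in a monster model $\C$, and a global type is a complete
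type over $\C$. The letters $y,z,w$ denote finite, possibly empty, tuples of
variables. We write $A^y$ for the set of $y$-tuples from $A$, and $\varphi(A)$ for
the set of those satisfying $\varphi(y)$. The same notation is used for partial
types.

\section{On externally definable sets and a proof of Main Theorem \ref{A}}
\label{secA}

In this section $T$ is dependent.

\subsection{On invariant types}

Let $p$ be a global $A$-invariant type and $A'\supseteq A$. A \emph{Morley sequence}
of $p$ over $A'$ is a sequence with $a_i\models p|_{A'a_{<i}}$, of length $\omega$
unless we say otherwise. It is indiscernible over $A'$. A global type that is
finitely satisfiable in $A$ is $A$-invariant.

We need the alternation argument in the following form. The lemma and its corollary
are essentially known; see \cite{HP} and \cite{Si15}.

\begin{lem}\label{alt}
Let $p(z),q(z)$ be global $A$-invariant types and $I$ a Morley sequence of $p$ over
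$A$. If $p|_{AI}=q|_{AI}$, then $p=q$. In particular, $p=q$ if $I$ is also a Morley
sequence of $q$ over $A$.
\end{lem}

\begin{proof}
Suppose $\varphi(z,c)\in p$ and $\neg\varphi(z,c)\in q$. Let $b_n$ realize, over
$AIcb_{<n}$, the type $p$ if $n$ is even and the type $q$ if $n$ is odd.

We check by induction that $I$ followed by $b_{<n}$ is a Morley sequence of $p$ over
$A$. If this holds for $n$, each finite tuple from $Ib_{<n}$ has the same type over
$A$ as a tuple from $I$. By invariance, $p$ and $q$ agree over $AIb_{<n}$, so
$b_n\models p|_{AIb_{<n}}$. Thus $\langle b_n\mid n<\omega\rangle$ is indiscernible
and $\varphi(z,c)$ alternates on it, contradicting dependence.
\end{proof}

\begin{cor}\label{base}
Let $p(z)$ be a global type finitely satisfiable in $B$. There is a family $\cN$ of
at most $|B|+|T|$ subsets of $B^z$, closed under finite intersections, such that for
every formula $\psi(z)$ over $\C$,
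\[
\psi\in p\iff N\subseteq\psi(B)\text{ for some }N\in\cN.
\]
\end{cor}

\begin{proof}
Let $I$ be a Morley sequence of $p$ over $B$ and
$\cN=\{\chi(B)\mid\chi\in p|_{BI}\}$. The implication from right to left holds by
finite satisfiability. If $\psi(B)$ contains no member of $\cN$, then
$p|_{BI}\cup\{\neg\psi\}$ extends to a global type finitely satisfiable in $B$. By
Lemma~\ref{alt} this type is $p$, so $\psi\notin p$.
\end{proof}

\subsection{On externally definable sets}

Fix a regular $\lambda>|T|$ and a $\lambda$-saturated model $M$. A set
$X\subseteq M^y$ is \emph{externally definable} if $X=\varphi(M,d)$ for some formula
$\varphi$ and some tuple $d$ from $\C$.

\begin{fact}[{\cite[\S1]{Sh783}; see also \cite{CS}}]\label{proj}
In a dependent theory, a coordinate projection of an externally definable set is
externally definable.
\end{fact}

The next lemma is a version, for a single formula, of Shelah's type decomposition
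theorem \cite[Theorem 2.4]{Sh900}. The proof, which exhausts the possible witnesses
to dp-rank, follows an argument of Simon \cite[Section 2]{Si14}.

\begin{lem}\label{decomp}
Let $X\subseteq M^y$ be externally definable and $\cf\kappa>|T|$. There are
$B\subseteq M$ with $|B|<\kappa$, a global type $p(z)$ finitely satisfiable in $B$,
and a formula $\theta(y,z,w)$ without parameters, with the following property. Put
\[
X_m=\{a\in M^y\mid\theta(a,z,m)\in p\},\qquad
W=\{m\in M^w\mid X_m\subseteq X\}.
\]
Then every subset of $X$ of size $<\kappa$ is contained in $X_m$ for some $m\in W$.
Moreover, $W$ is externally definable.
\end{lem}

\begin{proof}
Let $X=\varphi(M,d)$. Consider lists $J_0,\dots,J_{n-1}$ such that for each $i<n$:
\begin{itemize}
\item $J_i$ is a Morley sequence over $MJ_{<i}$ of a global type $q_i(y)$ that is
finitely satisfiable in some $B_i\subseteq M$ of size $<\kappa$;
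\item $\varphi(y,d)$ takes both truth values on $J_i$.
\end{itemize}
If $e_i\in J_i$ for $i<n$, then $e_i\models q_i|_{Me_{<i}}$, so the type of
$(e_0,\dots,e_{n-1})$ does not depend on the choice of the $e_i$. Every pattern of
truth values of the $\varphi(e_i,d)$ occurs for some choice. Hence $\varphi$
shatters a set of size $n$, and $n$ is bounded.

Take a list of maximal length and let $J$ be its concatenation. Let $B\subseteq M$
be a non-empty set of size $<\kappa$ containing every $B_i$. Then $\tp(J/M)$ is
finitely satisfiable in $B$: in a given formula, replace the terms of $J$ by tuples
from $B$, beginning with the last.

Let $\Phi$ be the set of formulas over $MJ$ that imply $\varphi(y,d)$. It is closed
under finite disjunctions. We claim that if $S\subseteq X$ and $|S|<\kappa$, then
some member of $\Phi$ holds on all of $S$. Otherwise there is an ultrafilter on $S$
whose global average type $q$ contains no member of $\Phi$. By compactness, some
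$e\models q|_{MJ}$ satisfies $\neg\varphi(e,d)$. Let $J_n$ be $e$ followed by a
Morley sequence of $q$ over $MJde$. As $\varphi(y,d)\in q$, we can add $J_n$ to the
list, a contradiction.

So for each such $S$ we have $S\subseteq\theta(M,c,m)\subseteq X$ for some formula
$\theta$ and finite tuples $c$ from $J$ and $m$ from $M$. There are at most $|T|$
pairs $(\theta,c)$. If each failed for some $S$, then all would fail for the union
of these sets, which has size $<\kappa$. So one pair works for every $S$. Let $p$ be
a global extension of $\tp(c/M)$ that is finitely satisfiable in $B$. Then
$X_m=\theta(M,c,m)$.

Finally, $M^w\setminus W$ is a projection of the set defined by
$\theta(y,c,w)\wedge\neg\varphi(y,d)$, so Fact~\ref{proj} applies.
\end{proof}

A type of size $<\kappa$ can be finitely satisfiable in $X$ without being realized
in $X$. The next definition provides a sufficient condition for realization which
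all the elements of $X$ satisfy.

\begin{defn}
Let $X\subseteq M^y$. A \emph{$\kappa$-test} for $X$ is a pair $(p,\eps)$, where
$p(z)$ is a global type finitely satisfiable in a subset of $M$ of size $<\kappa$
and $\eps(y,z)$ is a formula with parameters $d_\eps$ from $\C$, such that:
\begin{itemize}
\item[(T1)] $\eps(a,z)\in p$ for every $a\in X$.
\item[(T2)] Suppose that $e\in\C^y$, that $\eps(e,z)\in p$, and that
$\tp(e/Md_\eps)$ is finitely satisfiable in a subset of $M$ of size $<\kappa$. Then
there is $\Pi\subseteq\tp(e/M)$ with $|\Pi|<\kappa$ and $\Pi(M)\subseteq X$.
\end{itemize}
\end{defn}

For example, let $X$ be an initial segment of a dense linear order, with an
increasing cofinal sequence of length $<\kappa$. We may take $p$ to be the average
of the sequence and $\eps$ to be $y<z$.

\begin{thm}\label{tests}
If $|T|<\cf\kappa$ and $\kappa\le\lambda$, then every externally definable set has a
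$\kappa$-test.
\end{thm}

In the next two lemmas, $X,\kappa,B,p,\theta,X_m$ and $W$ are as in
Lemma~\ref{decomp}. The first of them takes the place of the polarized partition
theorems in \cite[\S4A]{Sh950}.

\begin{lem}\label{partition}
Let $\nu$ be regular, with $|B|+|T|<\nu\le\kappa$. There are a formula $\eps(y,z)$
over $\C$ and finitely many sets $\Gamma_1(w),\dots,\Gamma_k(w)$ of formulas over
$M$ such that:
\begin{itemize}
\item[(a)] $\eps(a,z)\in p$ for every $a\in X$;
\item[(b)] if $a\in M^y$, $b\in B^z$ and $\eps(a,b)$ holds, then
$\theta(a,b,w)\in\Gamma_j$ for some $j$;
\item[(c)$_\nu$] for each $j$, every subset of $\Gamma_j$ of size $<\nu$ is realized
in $W$.
\end{itemize}
\end{lem}

\begin{proof}
Call $V\subseteq W$ \emph{large} if every subset of $X$ of size $<\nu$ is contained
in $X_m$ for some $m\in V$, and \emph{null} otherwise. Then $W$ is large and
$\emptyset$ is null. As $\nu$ is regular, a union of fewer than $\nu$ null sets is
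null. For $a\in M^y$ and $b\in B^z$, let
\[
W_{a,b}=\{m\in W\mid{}\models\theta(a,b,m)\}.
\]

Given a large set $U$, choose pairs $(a_i,b_i)$, $i<r$, such that all $2^r$ cells
into which the sets $W_{a_i,b_i}$ divide $U$ are large, with $r$ maximal. This is
possible because $r=0$ is allowed and $\theta$ is dependent. Let $\cP(U)$ be the set
of these cells. By maximality:
\begin{itemize}
\item[$(*)$] If $W_{a,b}\cap V$ is large for every $V\in\cP(U)$, then
$V\setminus W_{a,b}$ is null for some $V\in\cP(U)$.
\end{itemize}

We use this construction twice. For each $U\in\cP(W)$ and $V\in\cP(U)$, take an
ultrafilter on $W$ that contains $V$ and no null set. Let $m_V\in\C^w$ realize its
average type over $M$. For $a\in M^y$ and $b\in B^z$ we then have
\begin{equation}\tag{$**$}
V\setminus W_{a,b}\text{ is null}\ \Longrightarrow\ {}\models\theta(a,b,m_V)\
\Longrightarrow\ V\cap W_{a,b}\text{ is large}.
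\end{equation}
Put
\[
\eps(y,z)=\bigwedge_{U\in\cP(W)}\ \bigvee_{V\in\cP(U)}\theta(y,z,m_V),
\]
and let $\Gamma_1,\dots,\Gamma_k$ list the sets
\[
\Gamma_U=\{\theta(a,b,w)\mid a\in M^y,\ b\in B^z,\ U\setminus W_{a,b}
\text{ is null}\},\qquad U\in\cP(W).
\]

Clause (c)$_\nu$ holds because $U$ is not covered by fewer than $\nu$ null sets.

For (b), suppose that $\eps(a,b)$ holds. By $(**)$, $W_{a,b}\cap U$ is large for
every $U\in\cP(W)$. By $(*)$ applied to $W$, the formula $\theta(a,b,w)$ belongs to
some $\Gamma_U$.

For (a), fix $a\in X$ and let $\cN$ be as in Corollary~\ref{base}. Let $U\in\cP(W)$
and $V\in\cP(U)$. The set $\{m\in V\mid a\in X_m\}$ is large, and it equals
\[
\bigcup_{N\in\cN}\Bigl(V\cap\bigcap_{b\in N}W_{a,b}\Bigr).
\]
As $|\cN|<\nu$, one term of this union is large. There are finitely many $V$ and
$\cN$ is closed under finite intersections, so a single $N$ serves for all $V$. Now
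let $b\in N$. For each $U\in\cP(W)$, $(*)$ gives $V\in\cP(U)$ with
$V\setminus W_{a,b}$ null, and then $\theta(a,b,m_V)$ holds by $(**)$. So
$\eps(a,b)$ holds for every $b\in N$, and $\eps(a,z)\in p$.
\end{proof}

\begin{lem}\label{totest}
Let $\nu>|B|+|T|$ be a cardinal, not necessarily regular. If $\eps$ and
$\Gamma_1,\dots,\Gamma_k$ satisfy \textup{(a)}, \textup{(b)} and \textup{(c)}$_\nu$,
then $(p,\eps)$ is a $\nu$-test for $X$.
\end{lem}

\begin{proof}
Condition (T1) is (a). For (T2), suppose that $\eps(e,z)\in p$ and that
$\tp(e/Md_\eps)$ is finitely satisfiable in $A\subseteq M$, where $|A|<\nu$. By
(c)$_\nu$, choose $m_j\in W$ satisfying all formulas $\theta(a,b,w)\in\Gamma_j$ with
$a\in A^y$ and $b\in B^z$. Let $\delta(y,z)=\bigvee_j\theta(y,z,m_j)$.

By (b), for each $b\in B^z$ the formula $\eps(y,b)\to\delta(y,b)$ holds on $A^y$.
By finite satisfiability it holds of $e$. Thus
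\[
\Pi=\{\delta(y,b)\mid b\in B^z,\ \models\eps(e,b)\}
\]
is a subset of $\tp(e/M)$ of size $<\nu$.

Let $a\in\Pi(M)$. The formula $\eps(e,z)\to\delta(a,z)$ holds on $B^z$, so it
belongs to $p$. Hence $\theta(a,z,m_j)\in p$ for some $j$, which means that
$a\in X_{m_j}\subseteq X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tests}]
Apply Lemma~\ref{decomp} to $X$ and $\kappa$. If $\kappa$ is regular, we conclude by
Lemmas~\ref{partition} and~\ref{totest} with $\nu=\kappa$.

Suppose that $\kappa$ is singular. Apply Lemma~\ref{decomp} again, to $W$ and
$\kappa$, and call the resulting set and type $B'$ and $p'(z')$. Let $\cN'$ be given
by Corollary~\ref{base} for $p'$ and $B'$. Put $\mu=|B|+|B'|+|T|<\kappa$. We claim:
\begin{itemize}
\item[$(\dagger)$] Let $\Gamma(w)$ be a set of fewer than $\kappa$ formulas over
$M$. If every subset of $\Gamma$ of size $\le\mu$ is realized in $W$, then so is
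$\Gamma$.
\end{itemize}

To see this, let $\nu=(\mu+|\Gamma|)^+<\kappa$. By Lemmas~\ref{partition}
and~\ref{totest}, $W$ has a $\nu$-test of the form $(p',\eps')$. By (T1), $W$ is the
union of the sets
\[
Y_N=\{m\in W\mid{}\models\eps'(m,b)\text{ for all }b\in N\},\qquad N\in\cN'.
\]
Then $\Gamma$ is finitely satisfiable in some $Y_N$. Indeed, otherwise choose for
each $N$ a finite subset of $\Gamma$ not realized in $Y_N$; the union of these has
size $\le\mu$ and is not realized in $W$.

Choose $S\subseteq Y_N$ of size $<\nu$ containing a realization of each finite
subset of $\Gamma$. Take an ultrafilter on $S$ whose average type contains $\Gamma$,
and let $e$ realize this average over $Md_{\eps'}$. Then $\eps'(e,b)$ holds for all
$b\in N$, so $\eps'(e,z')\in p'$. By (T2) there is $\Pi\subseteq\tp(e/M)$ of size
$<\nu$ with $\Pi(M)\subseteq W$. By saturation, $\Gamma\cup\Pi$ is realized in $M$.
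This proves $(\dagger)$.

Now apply Lemma~\ref{partition} to $X$ with $\nu=\mu^+$. By $(\dagger)$, clause
(c)$_{\mu^+}$ implies (c)$_\kappa$. So Lemma~\ref{totest} gives a $\kappa$-test
for $X$.
\end{proof}

\subsection{Proof of Main Theorem \ref{A}}

Fix $\lambda=\aleph_\alpha$ and $\tau$ as in the theorem, and note that $\lambda$ is
regular. Let $M$ be saturated of size $\lambda$. We attach to each $\tau$-tuple an
object of size $\tau$ which determines its type over $M$ up to conjugation.

\begin{defn}\label{description}
A \emph{description} of a $\tau$-tuple $\bar d$ over $M$ consists of:
\begin{itemize}
\item a set $D\subseteq\C$ containing $\bar d$, with $|D|\le\tau$;
\item a set $K$ of at most $\tau$ cardinals, each of cofinality $>\tau$, with
largest element $\lambda$;
\item for each formula $\varphi(y,x)$ over $D$, where $x$ is a single variable, a
formula $\pi_\varphi(y)$ over $D$;
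\item for each $\kappa\in K$ and each formula $\varphi(y)$ over $D$, a formula
$\eps_{\kappa,\varphi}(y,z)$ over $D$ and an $\omega$-sequence $I_{\kappa,\varphi}$
of $z$-tuples from $D$.
\end{itemize}
We require that there exist global types $p_{\kappa,\varphi}$, and sets
$C_\kappa\subseteq M$ with $|C_\kappa|\le\kappa$ for $\kappa\in K$, such that:
\begin{enumerate}
\item $\pi_\varphi(M)$ is the projection of $\varphi(M)$ to $M^y$;
\item $(p_{\kappa,\varphi},\eps_{\kappa,\varphi})$ is a $\kappa$-test for
$\varphi(M)$;
\item $I_{\kappa,\varphi}$ is a Morley sequence of $p_{\kappa,\varphi}$ over $M$;
\item $p_{\kappa,\varphi}$ is finitely satisfiable in
$C_{<\kappa}:=(D\cap M)\cup\bigcup\{C_\mu\mid\mu\in K,\ \mu<\kappa\}$.
\end{enumerate}
Descriptions of $\bar d$ and $\bar d'$ over $M$ are \emph{isomorphic} if they have
the same $K$, and some elementary bijection $D\to D'$ maps $\bar d$ to $\bar d'$,
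maps $D\cap M$ onto $D'\cap M$, and respects the assignments $\pi$, $\eps$ and $I$.
\end{defn}

Note that the types $p_{\kappa,\varphi}$ and the sets $C_\kappa$ are not part of the
description.

\begin{lem}\label{exist}
Every $\tau$-tuple has a description over $M$. There are at most $|\alpha+1|^\tau$
descriptions up to isomorphism.
\end{lem}

\begin{proof}
Every set $B$ is a union of at most $\tau$ \emph{pieces}, each of which either has
size $\le\tau$ or has a size of cofinality $>\tau$. Indeed, if $B$ is not itself
such a piece, then $\cf|B|\le\tau<|B|$, and $B$ is a union of $\cf|B|$ sets whose
sizes are successor cardinals above $\tau$.

We build $D$ and $K$ in $\omega$ steps, starting with $\bar d$ and $\{\lambda\}$. At
each step, consider the formulas $\varphi$ and the pairs $(\kappa,\varphi)$ that are
available and not yet treated. Choose $\pi_\varphi$ by Fact~\ref{proj}. Choose a
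$\kappa$-test $(p_{\kappa,\varphi},\eps_{\kappa,\varphi})$ by Theorem~\ref{tests},
and a Morley sequence $I_{\kappa,\varphi}$ of $p_{\kappa,\varphi}$ over $M$. Add the
sequence and the parameters of the new formulas to $D$. The type
$p_{\kappa,\varphi}$ is finitely satisfiable in some $B\subseteq M$ of size
$<\kappa$. Divide $B$ into pieces, add the pieces of size $\le\tau$ to $D$, and add
the sizes of the others to $K$.

Each step adds at most $\tau$ elements, cardinals and pieces. At the end, let
$C_\mu$ be the union of the pieces of size $\mu$. Then (1)--(4) hold.

For the count, there are at most $|\alpha+1|^\tau$ choices of $K$. Given $K$,
enumerate $D$ by $\tau$, allowing repetitions. There are at most $2^\tau$
possibilities for the type of this enumeration, the positions of $\bar d$ and of
$D\cap M$ in it, and the assignments $\pi,\eps,I$. As $\alpha\ge1$, we have
$2^\tau\le|\alpha+1|^\tau$.
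\end{proof}

Say that a map $f$ is \emph{elementary over $D$} if $f\cup\id_D$ is an elementary
map.

\begin{lem}\label{extend}
Let $M'$ be another saturated model of size $\lambda$. Suppose that the same data
form a description of $\bar d$ over $M$ and over $M'$, as shown by
$p_{\kappa,\varphi},C_\kappa$ and by $p'_{\kappa,\varphi},C'_\kappa$ respectively.
Let $\kappa\in K$, and let $f\colon A\to M'$ be elementary over $D$, where
\[
C_{<\kappa}\subseteq A\subseteq M,\qquad C'_{<\kappa}\subseteq f(A),\qquad
|A|<\kappa.
\]
Then for every $g\in M$ there is $g'\in M'$ such that $f\cup\{(g,g')\}$ is
elementary over $D$.
\end{lem}

\begin{proof}
Extend $f\cup\id_D$ to an automorphism $\sigma$ of $\C$. For each $\varphi$, both
$\sigma(p_{\kappa,\varphi})$ and $p'_{\kappa,\varphi}$ are finitely satisfiable in
$f(A)$. Since $\sigma$ fixes $I_{\kappa,\varphi}$, this sequence is a Morley
sequence of both types over $f(A)$. By Lemma~\ref{alt},
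\[
\sigma(p_{\kappa,\varphi})=p'_{\kappa,\varphi}.
\]

We must realize $r(x)=\tp(\sigma(g)/f(A)D)$ in $M'$. This type consists of the
formulas $\varphi(f(a),x)$, where $\varphi(y,x)$ is over $D$, $a\in A^y$ and
$\varphi(a,g)$ holds. For such $\varphi$ and $a$ we have $\pi_\varphi(a)$, hence
$\pi_\varphi(f(a))$, so $\varphi(f(a),x)$ has a solution in $M'$. As $|r|<\kappa$,
the type $r$ is finitely satisfiable in a set $A'$ with
$f(A)\subseteq A'\subseteq M'$ and $|A'|<\kappa$. Choose $e\models r$ such that
$\tp(e/M'D)$ is finitely satisfiable in $A'$.

Fix $\varphi$ and $a$ as above, and write $\eps=\eps_{\kappa,\varphi}$. By (T1) in
$M$, we have $\eps(a,g,z)\in p_{\kappa,\varphi}$. Applying $\sigma$ gives
$\eps(f(a),\sigma(g),z)\in p'_{\kappa,\varphi}$. This type is $f(A)$-invariant and
$e\equiv_{f(A)D}\sigma(g)$, so
\[
\eps(f(a),e,z)\in p'_{\kappa,\varphi}.
\]
Also $\tp(f(a),e/M'D)$ is finitely satisfiable in $A'$. By (T2) in $M'$, there is
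$\Pi_{\varphi,a}(y,x)\subseteq\tp(f(a),e/M')$ of size $<\kappa$ with
$\Pi_{\varphi,a}(M')\subseteq\varphi(M')$.

The union of the sets $\Pi_{\varphi,a}(f(a),x)$ is contained in $\tp(e/M')$. It has
size $<\lambda$, because $\lambda$ is regular and $\kappa\le\lambda$. So it is
realized by some $g'\in M'$, and then $g'\models r$.
\end{proof}

\begin{prop}\label{conjugate}
If $\bar d$ and $\bar d'$ have isomorphic descriptions over $M$, then
$\tp(\bar d/M)$ and $\tp(\bar d'/M)$ are conjugate.
\end{prop}

\begin{proof}
Let $h$ be an automorphism of $\C$ extending an isomorphism from the description of
$\bar d'$ to that of $\bar d$, and let $M'=h(M)$. The description of $\bar d$ over
$M$ is then also a description over $M'$, and $D\cap M=D\cap M'$. We use the
notation of Lemma~\ref{extend}. We may take $C_\lambda=M$ and $C'_\lambda=M'$.

By induction on $\kappa\in K$, we build an increasing chain of partial maps
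$f_\kappa$ from $M$ to $M'$, elementary over $D$, such that $|f_\kappa|\le\kappa$,
the domain of $f_\kappa$ contains $C_\kappa$, and its range contains $C'_\kappa$.
At stage $\kappa$, start with
\[
\id_{D\cap M}\cup\bigcup\{f_\mu\mid\mu\in K,\ \mu<\kappa\}.
\]
This map has size $<\kappa$, since $|D|,|K|\le\tau<\cf\kappa$. Its domain contains
$C_{<\kappa}$ and its range contains $C'_{<\kappa}$. So Lemma~\ref{extend} applies
to each extension of it of size $<\kappa$ that is elementary over $D$, and by
symmetry to the inverse of such an extension. A back-and-forth of length $\kappa$,
taking unions at limit steps, gives $f_\kappa$.

Now $f=f_\lambda$ is an isomorphism from $M$ onto $M'$ which is elementary over
$\bar d$. For each formula $\varphi$ and each tuple $a$ from $M$,
\[
\models\varphi(\bar d,a)\iff{}\models\varphi(\bar d,f(a))\iff{}
\models\varphi(\bar d',h^{-1}f(a)).
\]
So the automorphism $h^{-1}\circ f$ of $M$ maps $\tp(\bar d/M)$ to $\tp(\bar d'/M)$.
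\end{proof}

\begin{proof}[Proof of Main Theorem \ref{A}]
The upper bound follows from Lemma~\ref{exist} and Proposition~\ref{conjugate}.

The lower bound is in essence Shelah's observation quoted in the introduction; we
include a proof. Let $\psi(y,y')$ have the order property. For each regular $\kappa$
with $\tau<\kappa<\lambda$, choose an indiscernible sequence
$J=\langle a_\xi\mid\xi<\kappa\rangle$ in $M$ such that $\psi(a_\xi,a_\zeta)$ holds
iff $\xi<\zeta$. Let $q_\kappa(y)$ be its average type over $M$. This type is
complete by dependence, and it does not split over $J$.

It does split over every $A\subseteq M$ of size $<\kappa$. Indeed, let $e\in M^y$
realize $q_\kappa|_{AJ}$. There are fewer than $\kappa$ formulas over $A$, so
$a_\xi\equiv_Ae$ for large $\xi$. We have $\psi(a_\xi,y)\in q_\kappa$. On the other
hand $\neg\psi(e,a_\zeta)$ holds for all $\zeta$, so $\neg\psi(e,y)\in q_\kappa$.

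Hence the types $q_\kappa$ are pairwise non-conjugate. Let $\rho$ be their number.
A realized type is not conjugate to a non-realized one, so there are at least
$\max(2,\rho)$ classes of types in the variables $y$. Concatenating $\tau$ such
tuples gives $f_{T,\tau}(\lambda)\ge\max(2,\rho)^\tau=(\tau+\rho)^\tau$. Finally,
$|\alpha+1|\le\tau+\rho$: there are at most $\tau$ cardinals $\le\tau$, and for all
but at most two cardinals $\mu\in(\tau,\lambda]$, the regular cardinal $\mu^+$ lies
in $(\tau,\lambda)$.
\end{proof}

\begin{rem}\label{sharp}
The bound can be attained by $1$-types. Let $T$ be the model completion of the
theory of $\tau$ linear orders on one set. It eliminates quantifiers, so it is
dependent, and $|T|=\tau$. A $1$-type over $M$ may prescribe a cut in each order
independently, and the lower side of each cut may have any infinite regular
cofinality $\le\lambda$. Hence $f_{T,1}(\aleph_\alpha)=|\alpha+1|^{|T|}$.
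\end{rem}

\section{Proof of Main Theorem \ref{B}}\label{secB}

\subsection{Preliminaries on alternating forms}

Let $T$ be the theory of infinite vector spaces over $\mathbb F_2$ with a
non-degenerate alternating bilinear form. The language consists of $0$, $+$ and the
relation $\langle x,y\rangle=1$. It is well known that $T$ is the theory of the
Fra\"iss\'e limit of the finite spaces with an alternating form. So $T$ is complete
and eliminates quantifiers, every space with an alternating form embeds in a model
of $T$, and linear isometries between subspaces of $\C$ are elementary.

Let $\lambda$ be strongly inaccessible and $M\models T$ saturated of size $\lambda$.
Here \emph{small} means of size $<\lambda$. For a vector $g$ and a subspace $V$, let
$g|V$ denote the functional $\langle g,\cdot\rangle$ on $V$. For a subspace
$A\subseteq M$, let $A^\perp=\{g\in M\mid g|A=0\}$. Quantifier elimination and
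saturation give:

\begin{fact}\label{functional}
If $A\subseteq M$ is a small subspace, then every linear functional on $A$ is $g|A$
for some $g\in M\setminus A$.
\end{fact}

In particular, $\langle x,y\rangle=1$ has the independence property.

\subsection{Proof of the main theorem}

We first show that $f_{T,\tau}(\lambda)\le\lambda$. Let $\bar d$ be a $\tau$-tuple,
and write its span as $A_0\oplus F$, where $A_0\subseteq M$ and $F\cap M=0$. For a
small subspace $C\subseteq M$, put
\[
H_C=\{g|F\mid g\in C^\perp\}.
\]
These sets decrease as $C$ grows. There are fewer than $\lambda$ functionals on $F$.
For each one that is missing from some $H_C$, choose such a $C$, and let $A$ be the
span of $A_0$ and the chosen subspaces. Then $A$ is small, and
\begin{equation}\tag{$\ddagger$}
H_C=H_A\quad\text{for every small subspace $C$ with }A\subseteq C\subseteq M.
\end{equation}
Let $P=\{g|(A+F)\mid g\in M\}$. This is a subspace of the dual of $A+F$, and it
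determines $H_A$.

Consider the space $A+F$ with its form, together with $A$, $F$, $\bar d$ and $P$. As
$\lambda$ is strongly inaccessible, there are at most $\lambda$ such objects up to
isomorphism. We show that this object determines the conjugacy class of
$\tp(\bar d/M)$. As in Proposition~\ref{conjugate}, after applying an automorphism
of $\C$ we may suppose that a second saturated model $M'$ of size $\lambda$ gives
the same $A,F,\bar d,P$ and satisfies $(\ddagger)$. We need an isomorphism $M\to M'$
that is elementary over $\bar d$.

Consider linear isometries $f\colon C\to C'$ between small subspaces of $M$ and $M'$
containing $A$, such that $f$ fixes $A$ pointwise and $f(c)|F=c|F$ for all $c\in C$.
One of them is $\id_A$. Given such an $f$ and $g\in M\setminus C$, use
Fact~\ref{functional} to find $g_0\in M'\setminus C'$ with
$\langle g_0,f(c)\rangle=\langle g,c\rangle$ for all $c\in C$. The functionals
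$g|(A+F)$ and $g_0|(A+F)$ belong to $P$ and agree on $A$. Hence $g|F-g_0|F\in H_A$.

Let $N\prec M'$ be small and contain $C'$ and $g_0$. By $(\ddagger)$ in $M'$, there
is $v\in M'$ with $v|N=0$ and $v|F=g|F-g_0|F$. Put $g'=g_0+v$. If $g'$ were in $C'$,
then $v\in N$, so $v=0$ by non-degeneracy, and $g_0\in C'$. Thus $g'\notin C'$, and
sending $g$ to $g'$ extends $f$ to a map of the same kind.

By symmetry and a back-and-forth of length $\lambda$, we obtain an isomorphism
$f\colon M\to M'$ fixing $A$ such that $f\oplus\id_F\colon M\oplus F\to M'\oplus F$
is an isometry. This map is elementary and fixes $\bar d$, as required.

It remains to show that $f_{T,1}(\lambda)\ge\lambda$. Shelah notes this for all
independent theories \cite[\S1A]{Sh950}, and here it can be seen directly. For
$d\in\C$, let $s(d)$ be the least size of a subspace $A\subseteq M$ with
$d|A^\perp=0$. It depends only on the conjugacy class of $\tp(d/M)$.

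Let $\nu<\lambda$ be regular and uncountable. Take linearly independent $u_i\in M$,
$i<\nu$, with span $U$. Let $d$ realize their average type over $M$ along a uniform
ultrafilter on $\nu$. Then $d|U^\perp=0$, so $s(d)\le\nu$. Suppose that
$A\subseteq M$ is a subspace of size $<\nu$. Then $A\cap U$ lies in the span of
$\{u_i\mid i<\xi\}$ for some $\xi<\nu$. So there is a functional on $A+U$ that
vanishes on $A$ and takes the value $1$ at $u_i$ for all $i\ge\xi$. By
Fact~\ref{functional} it is given by some $g\in M$. Now $g\in A^\perp$ and
$\langle d,g\rangle=1$. Therefore $s(d)=\nu$. There are $\lambda$ such cardinals
$\nu$, and this completes the proof of Main Theorem~\ref{B}.\qed

\begin{rem}
The value $2^\lambda$ also occurs at inaccessible cardinals. In the saturated random
graph $M$ of size $\lambda$, every $X\subseteq M$ is the set of neighbours in $M$ of
some element of $\C$, and conjugate types give isomorphic induced subgraphs. All
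$2^\lambda$ isomorphism types of graphs of size $\lambda$ arise in this way.
\end{rem}

\end{document}
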